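\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\tnu}{\widetilde{\nu}}

\begin{document}

\title[Measure of overlapping percolation sets]{Lebesgue measure of overlapping Mandelbrot percolation sets via a concave recursion}
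\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Orgov\'anyi and Simon that a coin-tossing integer self-similar set has positive measure exactly when the retention probability exceeds $\e^{-\lambda}$, where $\lambda$ is the Lyapunov exponent of the coding matrices. The supercritical, critical and subcritical cases all follow from one recursion and a two-sided bound on a function of one real variable. The proof works for every ergodic measure on the digits and uses no theory of branching processes in random environments. For Lebesgue measure it needs no positivity assumption on the matrices. We also correct the original statement in two places.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the question of when a randomly thinned self-similar set with overlaps has positive measure. We start from finitely many maps $x\mapsto x/L+t_i$ of the line, where $L\geq2$ and the $t_i$ are integers. Every cylinder is kept with probability $p$, independently of the others, and a discarded cylinder is removed together with its descendants. The overlaps are recorded by non-negative integer matrices $\bB_0,\dots,\bB_{L-1}$, one for each base-$L$ digit. An ergodic measure $\nu$ on digit sequences gives a Lyapunov exponent $\lambda$ and a measure $\tnu$ on the line. For uniform digits, $\tnu$ is a multiple of Lebesgue measure on a finite union of intervals. The main theorem of Orgov\'anyi and Simon \cite[Theorem 3.4]{OS} says that $p=\e^{-\lambda}$ is the threshold for the random set to have positive $\tnu$-measure, and that the measure is zero at the threshold.

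Their proof attaches to each point a multitype branching process whose environment is the digit sequence of the point. With one type, this approach goes back to Dekking and Grimmett \cite{DG}. The classical multitype extinction criteria \cite{AK,Kaplan,Tanny}, like the recent version in \cite{Morand}, require all products of some fixed length of the expectation matrices to be strictly positive, which typically fails here. The main work is therefore done in a separate paper \cite{OS2}. That paper introduces a second growth exponent, defined by minimal column sums, and compares the generating functions with affine maps built from reduced expectation matrices. Its critical case carries an additional hypothesis.

We replace all of this by Proposition \ref{prop:main}. Let $\bh(\bt)$ be the vector of the numbers $-\log\Prob(x\text{ is not in the random set})$, where $x$ runs over the finitely many points with digit sequence $\bt$. Then, with $\sigma$ denoting the shift,
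\[
\bh(\bt)=\bB_{\theta_1}\varphi(\bh(\sigma\bt)),
\qquad\text{where}\qquad pt\e^{-t}\leq\varphi(t)<pt\quad(t>0).
\]
Iterating the upper bound shows that $\bh\neq\mathbf 0$ forces $\lambda+\log p>0$. Since that bound is strict, the critical case needs no separate argument. Iterating the lower bound and integrating gives $\int\|\bh\|\,d\nu\geq\lambda+\log p$, which is the converse. We never compare different entries of a matrix product, so these two steps need no positivity assumption.

The logarithmic substitution and the function $\varphi$ appear in Pemantle and Peres \cite[remarks after Corollary 3.5]{PP}, who use them to recover the capacity criterion of Lyons \cite{Lyons} for percolation on a tree. Taking logarithms in a survival recursion and integrating over a stationary environment is an idea from the one-type theory of Athreya and Karlin \cite{AK}. The closing steps, Fubini's theorem and a zero--one law, are standard and are also used in \cite{OS}. Our contribution is the observation that the first two ideas together settle the matrix problem directly. Beyond basic measure theory, we use only the ergodic theorems of Birkhoff and of Furstenberg and Kesten.

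The result is Theorem \ref{thm:main}. It differs from the statement printed in \cite{OS} in two places, because that statement has counterexamples. First, the measure is not zero at the threshold in the deterministic case $p=1$, $\lambda=0$ (Example \ref{ex:p1}). Second, for a general ergodic $\nu$ the measure is positive with positive probability above the threshold, but not always almost surely on non-extinction (Example \ref{ex:cantor}). We prove the almost sure assertion for a class of measures that includes Lebesgue measure, and a substitute for it for every ergodic $\nu$. Appendix \ref{app} treats higher dimensions.

\section{Notation}

We write $\N=\{0,1,\dots\}$ and $[k]=\{0,\dots,k-1\}$. Vectors are columns, and $\mathbf 1=(1,\dots,1)^T$. Inequalities between vectors, and real functions applied to vectors, are understood entrywise. For a vector or a matrix, $\|\cdot\|$ is the sum of the absolute values of its entries. This norm is submultiplicative.

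The space of sequences $\bt=(\theta_1,\theta_2,\dots)$ over $[L]$ is $\Sigma$, and $\sigma$ is the left shift. We put $\bt|_n=(\theta_1,\dots,\theta_n)$ and $a\bt=(a,\theta_1,\theta_2,\dots)$. Throughout, $\nu$ is an ergodic $\sigma$-invariant Borel probability measure on $\Sigma$. The other recurring symbols are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ll}
symbol & meaning & defined in\\ \hline
$J^{(U)}$, $J$ & the basic intervals and their union & Section \ref{sec:det}\\
$\bB_a$ & the coding matrices & \eqref{eq:B}\\
$\Lambda$, $\Lambda_n$ & the random set and its approximations & Section \ref{sec:random}\\
$\Gamma^{(U)}$, $\tnu$ & the digit expansion and the induced measure & \eqref{eq:Gamma}\\
$\varphi$, $\bh_n$, $\bh$ & the concave recursion and its limit & Section \ref{sec:recursion}
\end{tabular}
\end{center}

\section{Coin-tossing integer self-similar sets on the line}

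We recall the model of \cite{OS}, first its deterministic part and then the randomization, and we state the theorem.

\subsection{The deterministic system}\label{sec:det}

Let $L,M\geq2$ be integers, and consider the maps
\[
S_i(x)=\frac xL+t_i\quad(i\in[M]),\qquad t_i\in\N,\quad 0=t_0\leq\dots\leq t_{M-1},\quad (L-1)\mid t_{M-1}.
\]
We assume $t_{M-1}>0$. Otherwise the attractor is a point and the matrices below are not good. For a finite word $\bi=i_1\dots i_n$ put $S_\bi=S_{i_1}\circ\dots\circ S_{i_n}$, the empty word giving the identity. For an infinite word put $\Pi(\bi)=\lim_nS_{\bi|_n}(0)$. Let $\eta$ be the image under $\Pi$ of the uniform Bernoulli measure.

The \emph{basic intervals} are the intervals $[bL,(b+1)L]$, $b\in\mathbb Z$, of positive $\eta$-measure. We list them from left to right as $J^{(U)}=[b_UL,(b_U+1)L]$, $U\in[N]$, and call their union $J$. The measure $\eta$ is carried by $I=[0,Lt_{M-1}/(L-1)]$. The endpoints of $I$ are multiples of $L$, and they have no mass, since their codes omit the letter $M-1$ and the letter $0$ respectively. Hence $J\subset I$.

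Each $J^{(U)}$ is the union of the unit intervals $J^{(U)}_a=[b_UL+a,\,b_UL+a+1]$, $a\in[L]$. The interval $S_i(J^{(V)})=[b_V+t_i,\,b_V+t_i+1]$ has $\eta$-measure at least $\eta(J^{(V)})/M>0$, so it is one of the $J^{(U)}_a$. Therefore
\begin{equation}\label{eq:inv}
S_i(J)\subset J\qquad(i\in[M]).
\end{equation}
In particular, $J$ contains the endpoints of $I$, which are the fixed points of $S_0$ and $S_{M-1}$.

The \emph{coding matrices}, which go back to Ruiz \cite{Ruiz}, are the $N\times N$ matrices
\begin{equation}\label{eq:B}
\bB_a(U,V)=\#\{i:S_i(J^{(V)})=J^{(U)}_a\}=\#\{i:b_V+t_i=b_UL+a\},\qquad a\in[L].
\end{equation}
We write $\mathcal B=\{\bB_0,\dots,\bB_{L-1}\}$ and $\bB_{\bt|_n}=\bB_{\theta_1}\cdots\bB_{\theta_n}$.

\subsection{The random set}\label{sec:random}

Fix $p\in(0,1]$. (For $p=0$ the random set is empty.) Attach independent Bernoulli$(p)$ variables $X_\bi$ to the non-empty finite words over $[M]$. A finite or infinite word is \emph{retained} if $X_{\mathbf j}=1$ for each of its non-empty finite prefixes $\mathbf j$. Let $\mathcal E_n$ be the set of retained words of length $n\leq\infty$. The random set is
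\[
\Lambda=\Pi(\mathcal E_\infty),
\]
and \emph{non-extinction} is the event $\Lambda\neq\emptyset$.

By \eqref{eq:inv}, the sets $\Lambda_n=\bigcup_{\bi\in\mathcal E_n}S_\bi(J)$ decrease from $\Lambda_0=J$, and they contain $\Lambda$. If $x$ lies in all of them, then the retained finite words $\bi$ with $x\in S_\bi(J)$ form an infinite, finitely branching tree. An infinite branch of this tree is a retained code of $x$. Thus
\begin{equation}\label{eq:cap}
\Lambda=\bigcap_n\Lambda_n .
\end{equation}
This also shows that the relation $x\in\Lambda$ is jointly measurable in $x$ and the variables $X_\bi$.

\subsection{The result}

For $\bt\in\Sigma$ and $U\in[N]$ put
\begin{equation}\label{eq:Gamma}
\gamma(\bt)=\sum_{\ell\geq1}\theta_\ell L^{1-\ell}\in[0,L],\qquad
\Gamma^{(U)}(\bt)=b_UL+\gamma(\bt),\qquad
\tnu=\sum_{U\in[N]}\Gamma^{(U)}_*\nu .
\end{equation}
By the Furstenberg--Kesten theorem (\cite{FK}, see also \cite[Chapter 10]{Walters}), there is a constant $\lambda\in[-\infty,\infty)$, the \emph{Lyapunov exponent}, such that
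\begin{equation}\label{eq:lyap}
\frac1n\log\|\bB_{\bt|_n}\|\longrightarrow\lambda\qquad\text{for $\nu$-a.e.\ }\bt .
\end{equation}
By Birkhoff's theorem \cite[Chapter 1]{Walters}, every bounded Borel function $F$ on $\Sigma$ satisfies
\begin{equation}\label{eq:birk}
\frac1n\sum_{k=1}^nF(\sigma^k\bt)\longrightarrow\int F\,d\nu\qquad\text{for $\nu$-a.e.\ }\bt .
\end{equation}

\begin{definition}[Good matrices \cite{OS}]
The family $\mathcal B$ is \emph{good} with respect to $\nu$ if none of its members has a zero row or a zero column, and for some $n\geq1$ the product $\bB_{\bt|_n}$ is strictly positive with positive $\nu$-probability.
\end{definition}

\begin{definition}[Prefix property]
The measure $\nu$ has the \emph{prefix property} if $\nu(A)>0$ implies $\nu(\{a\bt:\bt\in A\})>0$ for all Borel sets $A\subset\Sigma$ and all $a\in[L]$.
\end{definition}

The uniform measure has the prefix property. So does every Bernoulli measure with positive weights, and every stationary Markov measure with positive transition probabilities.

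\begin{theorem}\label{thm:main}
Let $\mathcal B$ be good with respect to the ergodic measure $\nu$.
\begin{enumerate}
\item If $p>\e^{-\lambda}$, then $\Prob(\tnu(\Lambda)>0)>0$. Moreover, almost surely conditioned on non-extinction,
\begin{enumerate}
\item $\tnu(S_\bi^{-1}\Lambda)>0$ for some finite word $\bi$;
\item $\tnu(\Lambda)>0$, provided that $\nu$ has the prefix property.
\end{enumerate}
\item If $p\leq\e^{-\lambda}$ and $p<1$, then $\tnu(\Lambda)=0$ almost surely.
\end{enumerate}
In particular, let $\nu$ be uniform, so that $L\tnu$ is Lebesgue measure on $J$, and let $p<1$. If $p>\e^{-\lambda}$, then $\Lambda$ has positive Lebesgue measure almost surely conditioned on non-extinction. Otherwise $\Lambda$ is almost surely a Lebesgue null set.
\end{theorem}

The proof is completed in Section \ref{sec:proof}, using Proposition \ref{prop:main}. The statement in \cite{OS} has neither the condition $p<1$ in (2) nor the proviso in (1b). The next two examples show that neither can be omitted.

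\begin{example}[The deterministic endpoint]\label{ex:p1}
Let $L=2$, let the translations be $0,1$, and let $\nu$ be uniform. Then $N=1$ and $\bB_0=\bB_1=(1)$, so $\mathcal B$ is good and $\lambda=0$. For $p=1=\e^{-\lambda}$ we get $\Lambda=[0,2]$, which has positive measure. In fact, we shall see that $\Lambda=J$ whenever $p=1$ and $\mathcal B$ is good. So the condition $p<1$ removes only cases in which the conclusion of (2) is false.
\end{example}

\begin{example}[A Cantor measure]\label{ex:cantor}
Let $L=3$, let the translations be $0,0,1,1,2,2$, and let $\nu$ be the Bernoulli measure with weights $(\frac12,0,\frac12)$. Then $J=[0,3]$ and $\bB_a=(2)$ for every $a$, so $\mathcal B$ is good and $\e^{-\lambda}=\frac12$. Take $\frac12<p<1$. With positive probability, $\mathcal E_1=\{2\}$ and the process does not die out. On this event $\emptyset\neq\Lambda\subset S_2(J)=[1,2]$, whereas $\tnu([1,2])=0$.
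\end{example}

\section{Vanishing of a concave matrix recursion}\label{sec:recursion}

In this section $0<p<1$, and the $\bB_a$ may be any $N\times N$ matrices with entries in $\N$. Define
\[
\varphi(t)=-\log(1-p+p\e^{-t})\quad(0\leq t\leq\infty),\qquad \kappa=\varphi(\infty)\in(0,\infty).
\]
The function $\varphi$ is continuous and increasing, $\varphi(0)=0$, and
\begin{equation}\label{eq:phi}
pt\e^{-t}\leq\varphi(t)<pt\qquad(0<t<\infty).
\end{equation}
Indeed, $-\log(1-s)\geq s$ gives $\varphi(t)\geq p(1-\e^{-t})\geq pt\e^{-t}$, and the strict convexity of the exponential gives $\e^{-pt}<1-p+p\e^{-t}$.

For $\bt\in\Sigma$ define the vectors
\begin{equation}\label{eq:rec}
\bh_0(\bt)=(\infty,\dots,\infty)^T,\qquad
\bh_{n+1}(\bt)=\bB_{\theta_1}\varphi(\bh_n(\sigma\bt)).
\end{equation}
Thus $\bh_1(\bt)=\kappa\bB_{\theta_1}\mathbf 1$, and $\|\bh_n\|\leq C:=\kappa\max_a\|\bB_a\|$ for all $n\geq1$. Since $\varphi$ is increasing, induction shows that the sequence $\bh_n$ decreases. Its limit $\bh=(h^{(U)})_{U\in[N]}$ is Borel and satisfies
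\begin{equation}\label{eq:fix}
\bh(\bt)=\bB_{\theta_1}\varphi(\bh(\sigma\bt)).
\end{equation}

\begin{proposition}\label{prop:main}
We have $\nu(\bh\neq\mathbf 0)>0$ if and only if $\lambda+\log p>0$.
\end{proposition}

\begin{proof}
Suppose that $\nu(\bh\neq\mathbf 0)>0$. Let $c(\bt)$ be the largest among $p/2$ and the ratios $\varphi(t)/t$, where $t$ runs over the positive entries of $\bh(\bt)$. Then $\varphi(\bh)\leq c\,\bh$, and $p/2\leq c<p$ everywhere by \eqref{eq:phi}. Now \eqref{eq:fix} gives $\bh(\bt)\leq c(\sigma\bt)\,\bB_{\theta_1}\bh(\sigma\bt)$, and by iteration
\[
\|\bh(\bt)\|\leq C\,\|\bB_{\bt|_n}\|\prod_{k=1}^nc(\sigma^k\bt).
\]
Choose $\bt$ with $\bh(\bt)\neq\mathbf 0$ at which \eqref{eq:lyap} holds and \eqref{eq:birk} holds for $F=\log c$. Taking logarithms, dividing by $n$ and letting $n\to\infty$, we obtain
\[
0\leq\lambda+\int\log c\,d\nu<\lambda+\log p .
\]

Conversely, suppose that $\lambda+\log p>0$. By \eqref{eq:phi} and \eqref{eq:rec},
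\[
\bh_{m+1}(\bt)\geq p\,\e^{-\|\bh_m(\sigma\bt)\|}\,\bB_{\theta_1}\bh_m(\sigma\bt)\qquad(m\geq1).
\]
We iterate this from $\bh_n(\bt)$ down to $\bh_1(\sigma^{n-1}\bt)=\kappa\bB_{\theta_n}\mathbf 1$ and add up the entries:
\[
C\geq\|\bh_n(\bt)\|\geq\kappa\,p^{n-1}\,\|\bB_{\bt|_n}\|\,
\exp\Bigl(-\sum_{m=1}^{n-1}\|\bh_m(\sigma^{n-m}\bt)\|\Bigr).
\]
As $\lambda>-\infty$, the integer matrices $\bB_{\bt|_n}$ are non-zero for almost every $\bt$, and then $\log\|\bB_{\bt|_n}\|\geq0$. Take logarithms, integrate, and use the invariance of $\nu$:
\[
\frac1n\sum_{m=1}^{n-1}\int\|\bh_m\|\,d\nu\;\geq\;
\int\frac1n\log\|\bB_{\bt|_n}\|\,d\nu(\bt)+\frac{n-1}{n}\log p+\frac1n\log\frac\kappa C .
\]
By bounded convergence, the left side tends to $\int\|\bh\|\,d\nu$. Applying Fatou's lemma and \eqref{eq:lyap} on the right, we get
\[
\int\|\bh\|\,d\nu\geq\lambda+\log p>0 .\qedhere
\]
\end{proof}

\section{The recursion of a coin-tossing self-similar set}\label{sec:proof}

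We now identify $\bh$ in terms of $\Lambda$. The first lemma says that the maps $S_i^{-1}$ shift the digits.

\begin{lemma}\label{lem:shift}
Let $\mathcal B$ be good. For $\nu$-almost every $\bt$ and all $U\in[N]$, $i\in[M]$, the point $S_i^{-1}\Gamma^{(U)}(\bt)$ equals $\Gamma^{(V)}(\sigma\bt)$ if $b_V+t_i=b_UL+\theta_1$, and it lies outside $J$ if there is no such $V$.
\end{lemma}

\begin{proof}
Since $\gamma(\bt)=\theta_1+\gamma(\sigma\bt)/L$, we have
\[
S_i^{-1}\Gamma^{(U)}(\bt)=(b_UL+\theta_1-t_i)L+\gamma(\sigma\bt).
\]
This proves the first assertion. It also proves the second when $0<\gamma(\sigma\bt)<L$, because the point is then interior to an interval $[bL,(b+1)L]$ that is not basic.

If $\gamma(\sigma\bt)\in\{0,L\}$ with positive probability, then $\nu$ has an atom at $(0,0,\dots)$ or at $(L-1,L-1,\dots)$. By ergodicity, $\nu$ is the point mass there. Reflecting $I$ replaces $t_i$ by $t_{M-1}-t_i$ and exchanges the two cases, so we consider the first. Then some power of $\bB_0$ is strictly positive. Since $b_0=0$, formula \eqref{eq:B} gives $\bB_0(0,V)=0$ for $V\neq0$, and the same holds for every power of $\bB_0$. Hence $N=1$ and $J=[0,L]$. The point in question is now $-t_iL$. It lies in $J$ only if $t_i=0$, and then $V=0$ satisfies the equation.
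\end{proof}

\begin{lemma}\label{lem:prob}
Let $\mathcal B$ be good and $p<1$. For $\nu$-almost every $\bt$ and all $U\in[N]$,
\[
\Prob\bigl(\Gamma^{(U)}(\bt)\notin\Lambda\bigr)=\exp\bigl(-h^{(U)}(\bt)\bigr).
\]
\end{lemma}

\begin{proof}
For $x\in\R$ put $g_n(x)=-\log\Prob(x\notin\Lambda_n)$. Then $g_0=\infty$ on $J$, and every $g_n$ vanishes outside $J$. Splitting the retained words by their first letter gives
\begin{equation}\label{eq:branch}
\Lambda_{n+1}=\bigcup_{j\in[M]:\,X_j=1}S_j(\Lambda_n^j),\qquad
\Lambda=\bigcup_{j\in[M]:\,X_j=1}S_j(\Lambda^j),
\end{equation}
where $\Lambda^j_n$ and $\Lambda^j$ are the copies of $\Lambda_n$ and $\Lambda$ built from the subtree below $j$. These subtrees are independent of each other and of $X_0,\dots,X_{M-1}$. Therefore
\[
g_{n+1}(x)=-\log\prod_{j\in[M]}\bigl(1-p+p\,\e^{-g_n(S_j^{-1}x)}\bigr)
=\sum_{j\in[M]}\varphi\bigl(g_n(S_j^{-1}x)\bigr).
\]
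By Lemma \ref{lem:shift} and \eqref{eq:B}, for almost every $\bt$ this yields
\[
g_{n+1}\bigl(\Gamma^{(U)}(\bt)\bigr)=\sum_{V\in[N]}\bB_{\theta_1}(U,V)\,
\varphi\bigl(g_n(\Gamma^{(V)}(\sigma\bt))\bigr),
\]
which is the recursion \eqref{eq:rec}. By induction and the invariance of $\nu$, the $U$-th entry of $\bh_n$ equals $g_n\circ\Gamma^{(U)}$ almost everywhere. Let $n\to\infty$ and use \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $p=1$. No $\bB_a$ has a zero row, so every $J^{(U)}_a$ is of the form $S_i(J^{(V)})$. Hence $\bigcup_iS_i(J)=J$, so $\Lambda=J$ and (1) holds.

Now let $p<1$. By Fubini's theorem and Lemma \ref{lem:prob},
\[
\E\,\tnu(\Lambda)=\int\Prob(x\in\Lambda)\,d\tnu(x)=\sum_{U\in[N]}\int\bigl(1-\e^{-h^{(U)}}\bigr)\,d\nu .
\]
By Proposition \ref{prop:main}, this is positive if and only if $p>\e^{-\lambda}$. This proves (2) and the first assertion of (1).

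For (1a), let $q$ be the probability that $\tnu(S_\bi^{-1}\Lambda)=0$ for every finite word $\bi$, including the empty word. Let $q_0=\Prob(\Lambda=\emptyset)$. Then $q_0\leq q$, and we have just shown that $q<1$. Put $f(s)=(1-p+ps)^M$. By \eqref{eq:branch}, $q_0=f(q_0)$. If $X_j=1$, then $S_\bi^{-1}\Lambda^j\subset S_{j\bi}^{-1}\Lambda$. So if the event defining $q$ occurs for $\Lambda$, it occurs for every $\Lambda^j$ with $X_j=1$, and hence $q\leq f(q)$. But $f$ is strictly convex and fixes $q_0$ and $1$, so $f(s)<s$ on $(q_0,1)$. Thus $q=q_0$, which is (1a).

For (1b), it is enough to show that $\tnu(A)>0$ implies $\tnu(S_iA)>0$ for Borel $A\subset\R$ and $i\in[M]$, since we can then apply the letters of the word in (1a) one at a time. Choose $V$ such that $A'=(\Gamma^{(V)})^{-1}(A)$ has positive $\nu$-measure, and write $S_i(J^{(V)})=J^{(U)}_a$. Then $S_i\Gamma^{(V)}(\bt)=\Gamma^{(U)}(a\bt)$ for every $\bt$. By the prefix property, $\tnu(S_iA)\geq\nu(\{a\bt:\bt\in A'\})>0$.
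\end{proof}

\begin{remark}
For $p<1$, goodness was used only for the two point masses in Lemma \ref{lem:shift}. For every other ergodic measure, and in particular for Lebesgue measure, Theorem \ref{thm:main} therefore holds for $p<1$ with no assumption on $\mathcal B$.
\end{remark}

\appendix
\section{Higher dimensions}\label{app}

As in \cite[Appendix B]{OS}, consider the maps $S_i(\mathbf x)=\mathbf x/L+\mathbf t_i$ of $\R^d$ with $\mathbf t_i\in\N^d$. In each coordinate, the smallest translation is $0$ and the largest is one fixed positive multiple of $L-1$. The basic cubes are the cubes $L\mathbf b+[0,L]^d$, $\mathbf b\in\mathbb Z^d$, of positive $\eta$-measure. The digits now range over $[L]^d$, and \eqref{eq:B} and \eqref{eq:Gamma} are read as vector formulas. Let $\nu$ be the uniform Bernoulli measure on digit sequences, and let $\lambda$ be the corresponding Lyapunov exponent.

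\begin{proposition}
Let $0<p<1$. If $p>\e^{-\lambda}$, then $\Lambda$ has positive $d$-dimensional Lebesgue measure almost surely conditioned on non-extinction. Otherwise $\Lambda$ is almost surely a Lebesgue null set.
\end{proposition}

\begin{proof}
Here $L^d\tnu$ is Lebesgue measure on $J$, and $\nu$ has the prefix property. For almost every $\bt$, the point $\gamma(\sigma\bt)$ lies in the open cube $(0,L)^d$. So the conclusion of Lemma \ref{lem:shift} follows from the first paragraph of its proof, without goodness. The proofs of \eqref{eq:inv}, \eqref{eq:cap}, Proposition \ref{prop:main}, Lemma \ref{lem:prob} and the case $p<1$ of Theorem \ref{thm:main} do not depend on the dimension.
\end{proof}

\end{document}
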